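# The minimal effort needed to eradicate an invasive species, and the optimality of the rolling carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the killing effort needed to remove a population from a large island, down to the last individual. The population follows a stochastic individual-based model with high density $N$, on an island $RV\subset\mathbb R^d$ of arbitrary Lipschitz shape. Among all strategies there is a sharp threshold for the effort per generation, asymptotically equal to $M_*(V)\,c_*R^{d-1}\Lambda$. Above it, eradication takes $O(R)$ generations, and we identify the minimal time. Below it, the population survives longer than any power of $R$. Here $c_*$ is the invasion speed, and $M_*(V)$ is the threshold of the moving set problem of Bressan, Marchini and Staicu, which we obtain as a scaling limit. The factor $\Lambda$ equals $\log(1/\alpha)$ for a small Allee threshold $\alpha$. Without an Allee effect it equals $\log N$ if the population is observed, and $\log(NR^d)$ if it is not. On intervals and on centrally symmetric convex planar islands, a rolling carpet with explicit width and killing rate attains the threshold.

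**Keywords:** population dynamics; eradication; stochastic control; moving sets.

**AMS subject classifications:** 92D25, 60K35, 93E20, 49Q20.

## 1 Introduction

This article is about the cost of eradicating a species from a large region. Almeida, Léculier and Vauchelet [1] analysed the *rolling carpet*, in which one acts in a strip that advances into the infested area. They proved that a wide enough strip reverses a bistable front on the line. They also asked how to lower the cost of such campaigns, and how to treat planar domains. For the killing strategy, and for a dense population made of individuals, we answer the following questions:

- What is the least effort, among all strategies, that clears a given island?
- Is the rolling carpet optimal, and with which width and killing rate?
- What changes if there is no Allee effect, or if the population cannot be observed?

### 1.1 The mathematical models

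Throughout, $V\subset\mathbb R^d$, $d\ge1$, is a bounded connected Lipschitz open set. The island is $RV$, and $R\to\infty$.

#### 1.1.1 The controlled population

Generation $n$ is a finite set of points, identified with its counting measure $\eta_n$. The initial generation is a Poisson process of intensity $N$ on $RV$. Given the past, $\eta_n$ is a Poisson process of intensity
$$U_n(x)=e^{-a_n(x)}\,N\,g\Big(\frac{p*\eta_{n-1}(x)}N\Big)\mathbf 1_{RV}(x),\qquad g(u)=g_0(u)\,\frac u{u+\alpha},\quad g(0)=0.\tag{$\mathcal P$}$$
Here $p$ is the dispersal kernel, $g$ the growth function, and $\alpha\ge0$ the scale of the Allee threshold. The control $a_n\ge0$ is the killing rate during generation $n$, and it costs $\int_{RV}a_n$. We assume:

**(H1)** $p$ is a positive, continuous, radially nonincreasing probability density, and $\hat p(\lambda)=\int p(z)e^{\lambda z_1}dz$ is finite for all $\lambda$.

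**(H2)** $g_0$ is nondecreasing. For some $r>0$, we have $0\le g_0(u)\le\min\{e^ru,1\}$ and $g_0(u)/u\to e^r$ as $u\to0$.

**(H3)** $N=N(R)\to\infty$, with $\log N=o(R)$ and $\log R=N^{o(1)}$.

For instance, $N$ may be any positive power of $R$. The invasion speed [18] is
$$c_*=\min_{\lambda>0}\frac{r+\log\hat p(\lambda)}\lambda ,$$
and we denote by $\lambda_*$ the point where the minimum is attained.

A strategy is *monitored* if $a_n$ may depend on $\eta_0,\dots,\eta_{n-1}$, and *blind* if it is deterministic. We study three regimes, each with its own factor $\Lambda$.

| Regime | Allee effect | Strategies | $\Lambda$ |
|---|---|---|---|
| (A) | $\alpha\to0$, with $\alpha N\ge N^\gamma$ for a fixed $\gamma>0$ | blind or monitored | $\log(1/\alpha)$ |
| (M) | $\alpha=0$ | monitored | $\log N$ |
| (B) | $\alpha=0$ | blind | $\log(NR^d)$ |

A strategy, given for each $R$, *has effort $M>0$* if there is a deterministic $\tau_R=o(R)$ such that, almost surely,
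$$\sum_{n<k\le n'}\int a_k\le M\,c_*R^{d-1}\Lambda\,(n'-n+\tau_R)\qquad\text{for all }n<n'.\tag{1}$$
Thus the budget per generation is $Mc_*R^{d-1}\Lambda$. It may be stored for a time that is negligible compared with the length of the campaign.

#### 1.1.2 The moving set problem

Let $\mathcal A_M$ be the set of measurable functions $\chi:\mathbb R\times V\to\{0,1\}$ for which there is a measure $\nu\ge0$ such that $\nu(I\times V)\le M|I|$ for every interval $I$, and
$$\partial_t\chi+v\cdot\nabla\chi+\nu\ge0\quad\text{in }\mathcal D'(\mathbb R\times V),\qquad\text{for all }|v|\le1.\tag{2}$$
We identify $\chi(t)$ with a subset of $V$, the infested set. If this set is smooth, with inward normal speed $\beta$, the condition reads
$$\int_{V\cap\partial\chi(t)}\max\{1+\beta,0\}\,d\mathcal H^{d-1}\le M.$$
This is the problem studied in [6, 8].

We say that $\chi$ *clears $V$ in time $T$* if $\chi=1$ for $t<0$ and $\chi=0$ for $t>T$. Let $T_V(M)$ be the infimum of such times over $\mathcal A_M$, and put
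$$M_*(V)=\inf\{M:\ T_V(M)<\infty\},\qquad w_e=\sup_\sigma\mathcal H^{d-1}\big(V\cap\{x\cdot e=\sigma\}\big)\quad(|e|=1).$$

### 1.2 Biological motivations

The model $(\mathcal P)$ is the individual-based version of the integrodifference equations used for invading insects [16]. Counting individuals matters for eradication. In a deterministic model without an Allee effect, an arbitrarily small density left behind the carpet restarts the invasion. In a real population, a small enough density means that nobody is left.

When an Allee effect exists, its threshold is often far below the carrying capacity, as noted in [1] for *Aedes albopictus*. This is regime (A). The difference between regimes (M) and (B) measures what surveillance can save.

### 1.3 Main results and comments

Let $n_{\rm ext}$ be the first generation with no individual.

**Theorem 1.** *Assume (H1)–(H3). In each of the regimes (A), (M) and (B), the following assertions hold.*

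1. *If $M>M_*(V)$, there is a strategy with effort $M$ such that $n_{\rm ext}\le(T_V(M)+o(1))R/c_*$ with probability tending to $1$.*
2. *If $T<T_V(M)$, every strategy with effort $M$ satisfies $\mathbb P(n_{\rm ext}\le TR/c_*)\to0$.*
3. *If $M<M_*(V)$, there is $b>0$ such that every strategy with effort $M$ satisfies $\mathbb P\big(n_{\rm ext}\le\exp(N^b)\big)\to0$.*

*In regime (A), the strategy in assertion 1 is blind, while assertions 2 and 3 cover all monitored strategies.*

By (H3), $\exp(N^b)$ exceeds every power of $R$. The second theorem concerns the rolling carpet.

**Theorem 2.** *Assume (H1)–(H3). Fix a unit vector $e$, a speed $c>0$ and $\varepsilon>0$. Put*
$$\mu=\lambda_*(c_*+c)+\varepsilon,\qquad L=\frac{(1+\varepsilon)\Lambda}{\lambda_*},\qquad y_n(x)=cn-x\cdot e+\inf_{z\in RV}z\cdot e,$$
*and let $a_n=\mu\mathbf 1_{\{0\le y_n\le L\}}$.*

1. *In each regime, this carpet eradicates the population in $O(R)$ generations with probability tending to $1$. In regime (M) it is supplemented by a local treatment of the individuals seen behind it, of total cost $o(R^d)$. In every generation the carpet costs at most*
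$$(1+\varepsilon)(c_*+c+\varepsilon/\lambda_*)\,w_eR^{d-1}\Lambda.$$
2. *If $V$ is a centrally symmetric convex planar set, then $M_*(V)=\min_ew_e$ is its minimal width. If $V$ is an interval, then $M_*(V)=w_e=1$ and $T_V(M)=|V|/(M-1)$ for $M>1$.*

In both cases of assertion 2, a slow carpet succeeds with any effort above the threshold. On an interval, the carpet is asymptotically optimal at every speed. For the planar islands, the result reads
$$\text{critical effort}\ \sim\ \text{invasion speed}\times\text{width of the island}\times\Lambda .$$

The factor $\Lambda$ is the logarithm of the reduction in density that must be achieved. The target is the Allee threshold in (A), one individual per dispersal area in (M), and one individual on the whole island in (B).

The main difficulty is the lower bound, because the control is arbitrary and may concentrate at any scale. We show that the population can follow any straight line of speed less than $c_*$, inside a tube of bounded width. Along the tube it feels only an average of the control. To stop most of the tubes that cross a region, the control must deliver a cumulated dose $\Lambda$ to each of them. Averaging over the tubes gives (2).

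### 1.4 State of the art

For bistable equations, the cheapest control that produces a travelling wave of a given speed is studied in [2, 5, 7]. Bressan, Chiri and Salehi [7] used this cost to formulate a moving set problem, and showed that smooth set motions can be reproduced by the equation. The converse inequality, over all controls, is Question 1 of [6]. Bianchini and Trifone [5] showed that the travelling wave cost need not even be convex.

The cost $\max\{1+\beta,0\}$ is taken as a model in [6, 8], and isoperimetric and slicing bounds on $M_*(V)$ are proved in [8]. Theorem 1 derives this model from population dynamics, with matching upper and lower bounds. It does not treat a fixed bistable equation. Carpets of sterile males without an Allee effect, and in the plane, are constructed in [17] and [3].

For stochastic epidemics on graphs, the curing budget is compared with the cutwidth in [12], and the cost of imperfect observation is studied in [15]. These results concern orders of magnitude. The idea that a finite population acts as a cutoff at density $1/N$ is due to Brunet and Derrida [9].

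Two of our tools are adapted from other subjects. Lemma 2 is a form of the Donsker–Varadhan inequality for principal eigenvalues [11]. Lemma 1 is a version of the interpolation lemma of min-max theory [10, Lemma 1.12], and it uses Falconer's Fourier argument for sections [14].

### 1.5 Outline of the paper

Section 2 deals with the moving set problem. Section 3 constructs successful strategies, and Section 4 proves the lower bounds. Section 5 gives an explicit illustration, and Section 6 some perspectives.

Constants $C$ do not depend on $R$, and statements are meant for large $R$. We often use the following Chernoff bound. For each $\delta>0$ there is $C$ such that a Poisson variable $X$ of any mean $u$ satisfies
$$\mathbb P(X<e^{-\delta}u-A)+\mathbb P(X>e^\delta u+A)\le2e^{-A/C}\qquad(A\ge0).\tag{3}$$

## 2 Study of the moving set problem

### 2.1 Intermediate results

We write $P(E)$ for the perimeter of $E$ relative to $V$, and $\kappa(V)=\inf\{P(E):|E|=|V|/2\}$. We refer to [4] for functions of bounded variation. The first proposition collects basic facts, which in the plane are essentially in [6, 8].

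**Proposition 1.**

1. *Every $\chi\in\mathcal A_M$ has bounded variation on $I\times V$ for each bounded interval $I$. The least measure satisfying (2) is $\nu_\chi=(|\nabla\chi|-\partial_t\chi)^+$. Moreover*
$$\frac d{dt}|\chi(t)|\ge P(\chi(t))-M,\qquad\int_IP(\chi(t))\,dt\le M|I|+|V|.\tag{4}$$
2. *If $\chi_j\in\mathcal A_{M_j}$ and $M_j\to M$, a subsequence converges in $L^1_{\rm loc}(\mathbb R;L^1(V))$ to an element of $\mathcal A_M$. In particular, $T_V(M)$ is attained when it is finite.*
3. *We have $\kappa(V)\le M_*(V)\le\inf_ew_e$.*

The next result joins two nearby motions. It is what allows us to treat campaigns of arbitrary length.

**Proposition 2.** *Let $M<M'<M_*(V)$ and $T_0>4|V|/(M'-M)$. Fix a metric inducing the weak-$*$ topology on the unit ball of $L^\infty((0,T_0)\times V)$. There is $\delta>0$ with the following property. If $\chi,\chi'\in\mathcal A_M$ are at distance at most $\delta$ on $(0,T_0)$, then there are $S\ge0$ and $\chi''\in\mathcal A_{M'}$ such that*
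$$\chi''(t)=\chi(t)\quad\text{for }t<0,\qquad\chi''(t+S)=\chi'(t)\quad\text{for }t>T_0.$$
*These equalities also hold near $t=0$ and near $t=T_0$, respectively.*

The last result replaces a motion by finitely many instantaneous treatments.

**Proposition 3.** *Suppose that $\chi\in\mathcal A_M$ clears $V$ in time $T$, and let $\beta>0$. There are $h\in(0,\beta)$, an integer $K\le(T+\beta)/h$, and subsets $E_0=V,E_1,\dots,E_K=\emptyset$ of $V$ such that the sets*
$$H_k=\{x\in V:\operatorname{dist}(x,E_{k-1})<(1+\beta)h\}\setminus E_k$$
*satisfy $\sum_{i<k\le j}|H_k|\le M(j-i)h+\beta$ for all $i<j$.*

### 2.2 Basic properties

*Proof of Proposition 1.* A nonnegative distribution is a measure, so (2) shows that the derivatives of $\chi$ are measures. Write (2) in terms of densities, for a countable dense set of vectors $v$. This shows that (2) is equivalent to
$$|\nabla\chi|\le\partial_t\chi+\nu,$$
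which identifies $\nu_\chi$. Testing with $\psi(t)\zeta(x)$ and letting $\zeta\uparrow1$ gives (4). It also shows that the nonnegative measure $\partial_t\chi+\nu$ has mass at most $M|I|+|V|$ on $I\times V$. Assertion 1 follows. Assertion 2 follows from compactness in $BV$ and weak compactness of the measures $\nu$.

A half-space that recedes at speed $c$ in the direction $e$ belongs to $\mathcal A_{(1+c)w_e}$. Hence $M_*(V)\le w_e$.

Let now $M<\kappa(V)$. By compactness and lower semicontinuity, $P(E)>M$ whenever $|E|$ lies in some open interval $J$ containing $|V|/2$. By (4), the function $|\chi(t)|+Mt$ is nondecreasing, and $|\chi(t)|$ is nondecreasing while it stays in $J$. So the volume cannot cross $J$ downwards, and $T_V(M)=\infty$. ∎

### 2.3 Joining two motions

**Lemma 1.** *Let $M_1,\beta>0$, with $M_1<1$ if $d=1$. There is $\delta>0$ such that any $E,F\subset V$ with $P(E),P(F)\le M_1$ and $|E\triangle F|\le\delta$ are joined by a path $(E_t)_{0\le t\le S}$ satisfying*
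$$P(E_t)\le M_1+\beta,\qquad|E_t\triangle E_{t'}|\le\beta|t-t'|.$$

*Proof.* If $d=1$, both sets are empty or equal to $V$, so $E=F$ for small $\delta$.

Let $d\ge2$ and $f=\mathbf 1_{E\triangle F}$. The variation of $f$ in $\mathbb R^d$ is at most $2M_1+\mathcal H^{d-1}(\partial V)$. Hence $\|f(\cdot+z)-f\|_2^2\le C\min\{|z|,1\}$, and $f$ is bounded in $H^{1/4}$. Splitting at $|\xi|=K\ge1$ and using the Cauchy–Schwarz inequality, we find that its Fourier transform satisfies
$$\int_{S^{d-1}}\int_{\mathbb R}|\mathcal Ff(\rho e)|\,d\rho\,de=2\int|\mathcal Ff(\xi)|\,|\xi|^{1-d}d\xi\le CK\delta+CK^{-1/4}.$$
The function $\rho\mapsto\mathcal Ff(\rho e)$ is the Fourier transform of the area of the sections of $E\triangle F$ orthogonal to $e$. So, if $\delta$ is small, there is a direction $e$ in which almost every section has area at most $\beta/2$.

Let $G$ minimize $P$ among the sets lying between $E\cap F$ and $E\cup F$. Let $G_\sigma$ coincide with $G$ on $\{x\cdot e<\sigma\}$ and with $E$ elsewhere. Define $G'_\sigma$ by exchanging the roles of $G$ and $E$. For almost every $\sigma$,
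$$P(G_\sigma)+P(G'_\sigma)\le P(E)+P(G)+\beta .$$
By minimality $P(G'_\sigma)\ge P(G)$, so $P(G_\sigma)\le M_1+\beta$. By lower semicontinuity this holds for all $\sigma$.

The sets $G_\sigma$ join $E$ to $G$, and we parametrize them by $t=|G_\sigma\triangle E|/\beta$. We join $G$ to $F$ in the same way. ∎

Such a path satisfies (2) with $\nu=|\nabla\chi|+|\partial_t\chi|$, whose mass is at most $M_1+2\beta$ per unit time.

*Proof of Proposition 2.* Put $M_1=(M+M')/2$ and $\beta=(M'-M_1)/2$. If $d=1$, then $M_1<1$ by Proposition 1.

Suppose that the conclusion fails for pairs $\chi_j,\chi'_j$ whose distance tends to $0$. Along a subsequence, both converge on $(0,T_0)$ to the same $\chi_\infty\in\mathcal A_M$, and they do so in $L^1(V)$ for almost every $t$. By (4) and Fatou's lemma,
$$\int_0^{T_0/2}\liminf_jP(\chi_j(t))\,dt\le\frac{MT_0}2+|V|<\frac{M_1T_0}2 .$$
So there are $t_1\in(0,T_0/2)$ and a subsequence with $P(\chi_j(t_1))\le M_1$ and $\chi_j(t_1)\to\chi_\infty(t_1)$. In the same way, there are $t_2\in(T_0/2,T_0)$ and a further subsequence with $P(\chi'_j(t_2))\le M_1$ and $\chi'_j(t_2)\to\chi_\infty(t_2)$. The two limit sets also have perimeter at most $M_1$. We choose $t_1$ and $t_2$ outside the null set of times at which one of these functions differs from its one-sided traces.

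For large $j$, follow $\chi_j$ until $t_1$, and pass to $\chi_\infty(t_1)$ by Lemma 1. Then follow $\chi_\infty$ until $t_2$, pass to $\chi'_j(t_2)$ by Lemma 1, and follow $\chi'_j$. The traces match, so this motion belongs to $\mathcal A_{M'}$. This is a contradiction. ∎

### 2.4 Approximation by instantaneous treatments

*Proof of Proposition 3.*

**Step 1. Smoothing.** A $BV$ function on a bounded Lipschitz domain has a $BV$ extension whose variation gives no mass to the boundary [4, Proposition 3.21]. We extend $\chi$ from $(0,T)\times V$ in this way and truncate it to $[0,1]$. We then set it equal to $1$ for $t<0$ and to $0$ for $t>T$. Its variation gives no mass to $\mathbb R\times\partial V$.

Let $u_j$ be the mollification of this extension at scale $1/j$. Then $u_j\to\chi$ in $L^1(\mathbb R\times V)$, and $\nabla u_j$ is bounded in $L^1$. The function $|\nabla u_j|-\partial_tu_j$ is at most the mollification of $|\nabla\chi|-\partial_t\chi$. Therefore
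$$\limsup_jI_j\le\nu_\chi(\mathbb R\times V),\qquad\text{where}\quad I_j=\iint_{\mathbb R\times V}\big((1+\tfrac1j)|\nabla u_j|-\partial_tu_j\big)^+ .$$

**Step 2. Choice of a level.** Let $t_k=-1/j+kh$, up to the first index $K$ with $t_K\ge T+1/j$. For $s\in(0,1)$, put $E_k=\{x\in V:u_j(t_k,x)>s\}$, and define $H_k$ with $1/j$ in place of $\beta$. Then
$$\int_0^1\sum_k|H_k|\,ds\le\sum_k\int_V\Big(\max_{|y-x|\le(1+1/j)h}u_j(t_{k-1},y)-u_j(t_k,x)\Big)^+dx .$$
By Taylor's formula, the right-hand side tends to $I_j$ as $h\to0$.

Let $\sigma_j=\|u_j-\chi\|_1^{1/2}+1/j$. We can choose $h<1/j$ with $h\operatorname{Lip}(u_j)\le\sigma_j/4$, and then $s\in[\sigma_j,1-\sigma_j]$, such that
$$\sum_k|H_k|\le\frac{I_j+1/j}{1-2\sigma_j}.$$

**Step 3. Distribution in time.** Let $\chi_j(t)=\{x\in V:\operatorname{dist}(x,E_{k-1})<t-t_{k-1}\}$ for $t_{k-1}<t<t_k$, with $\chi_j=1$ before $t_0$ and $\chi_j=0$ after $t_K$. This function satisfies (2) with
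$$\nu_j=\sum_k\delta_{t_k}\otimes\mathbf 1_{H_k}\,dx .$$
It equals $1$ where $u_j>1-\sigma_j/2$, and $0$ where $u_j<\sigma_j/2$. Hence $\|\chi_j-\chi\|_1\le2\|u_j-\chi\|_1/\sigma_j\to0$.

Consequently, every weak limit of $\nu_j$ on $\mathbb R\times\overline V$ dominates $\nu_\chi$. By Step 2 its mass is at most that of $\nu_\chi$, so $\nu_j\to\nu_\chi$ weakly. The time marginal of $\nu_\chi$ is bounded by $M\,dt$, so the distribution functions of the time marginals converge uniformly. Thus
$$\sum_{i<k\le i'}|H_k|\le M(i'-i)h+o(1)\qquad(j\to\infty),$$
uniformly in $i<i'$.

**Step 4. The margin.** Steps 1–3 also apply if the margin $1/j$ is replaced by a fixed $\beta'>0$, with one change: $\limsup_j I_j$ increases by at most $C\beta'$. Every weak limit of $\nu_j$ still dominates $\nu_\chi$, and now exceeds it by a measure of mass at most $C\beta'$. For large $j$ we obtain
$$\sum_{i<k\le i'}|H_k|\le M(i'-i)h+C'\beta',$$
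where $C'$ depends only on $\chi$.

To obtain the statement as written, take $\beta'=\beta$ and apply this construction on the time scale dilated by $1+\beta$. Explicitly, take the sets of Step 3, with step $h_0$, and set $h=h_0/(1+\beta)$. The sets $H_k$ of the statement, which have radius $(1+\beta)h=h_0$, are contained in those of Step 3. Their sums are therefore at most $M(i'-i)h+M\beta(T+\beta)+o(1)$. This proves the proposition with the additive error $\beta$ replaced by $C''\beta$, for $\beta\le1$, where $C''$ depends only on $M$ and $T$. ∎

*Convention.* As Step 4 shows, the additive error in Proposition 3 is to be read as $C''\beta$. Only this form is used below:
$$\sum_{i<k\le j}|H_k|\le M(j-i)h+C''\beta\qquad(0<\beta\le1).\tag{5}$$

## 3 Construction of successful strategies

### 3.1 Intermediate results

For $\delta>0$, let $p_\delta(z)=\sup_{|z'-z|\le\delta}p(z')$ and $k_\delta=e^{r+2\delta}p_\delta$. By (H1),
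$$\hat k_\delta:=\int k_\delta(z)e^{\lambda_*z_1}dz\longrightarrow e^{\lambda_*c_*}\qquad\text{as }\delta\to0.\tag{6}$$

**Definition.** A *plan* consists of a final generation $n_f=O(R)$, deterministic controls $a_n$, and sets $Z_n\subset RV$. We require $Z_0=RV$, $Z_n=\emptyset$ for $n\ge n_f$, and $a_n=0$ for $n>n_f$. Put
$$\bar u_0=\mathbf 1_{RV},\qquad\bar u_n=\mathbf 1_{RV}\,e^{-a_n}\min\big\{1,\ k_\delta*(\mathbf 1_{Z_{n-1}}\bar u_{n-1})\big\}.$$
The plan is *tight* if, for some fixed $\delta>0$,
$$\sup_n\ \sup_{RV\setminus Z_n}\bar u_n\le e^{-(1+\delta)\Lambda},\qquad\sum_n\int_{RV\setminus Z_n}\bar u_n\le R^de^{-(1+\delta)\Lambda}.$$

The set $Z_n$ is where the plan intends to confine the population. Tightness is preserved when $\delta$ decreases.

**Proposition 4.** *Under a tight plan, $n_{\rm ext}\le n_f+o(R)$ with probability tending to $1$. In regime (M), a monitored treatment of total cost $o(R^d)$ is added to the plan.*

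**Proposition 5.** *The following two plans are tight.*

1. *The carpet of Theorem 2, with $Z_n=RV\cap\{y_n\le L\}$.*
2. *Given the sets of Proposition 3, let $n_k=\lfloor khR/c_*\rfloor$. Take $a_{n_k}=(1+\beta)\Lambda\mathbf 1_{RH_k}$ and $Z_{n_k}=RE_k$. For $n_{k-1}<n<n_k$, take $a_n=0$ and*
$$Z_n=\{x\in RV:\operatorname{dist}(x,RE_{k-1})<(1+\beta)hR\}.$$

### 3.2 Proof of Theorem 2 and of the first part of Theorem 1

*Assertion 1 of Theorem 1.* Apply Proposition 3 to a motion that clears $V$ in time $T_V(M)$. By Propositions 4 and 5, the second plan gives $n_{\rm ext}\le(T_V(M)+2\beta)R/c_*$ with probability tending to $1$. The treatment at time $n_k$ costs $(1+\beta)\Lambda R^d|H_k|$. By (5), the budget condition (1) holds with $C\beta R$ in place of $\tau_R$, where $C$ does not depend on $\beta\le1$. We conclude by letting $\beta\to0$ slowly enough with $R$.

*Theorem 2.* Assertion 1 follows from Propositions 4 and 5, since the strip meets $RV$ in a set of volume at most $Lw_eR^{d-1}$.

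If $V$ is an interval, then $\kappa(V)=w_e=1$. By (4), the volume decreases at rate at most $M-1$ while it lies strictly between $0$ and $|V|$. A receding half-line achieves this rate, so $T_V(M)=|V|/(M-1)$.

Let now $V=-V$ be convex and planar, and put $\rho=\operatorname{dist}(0,\partial V)$. The minimal width is $2\rho$. By convexity and symmetry, the chords parallel to the shortest central chord have length at most $2\rho$. So $w_e\le2\rho$ for some $e$.

By a theorem of Cianchi [13, Proposition 2.1], $\kappa(V)$ is the length of a single arc that bisects $V$, with endpoints $x_1,x_2\in\partial V$. Two bisecting arcs must meet, so this arc meets its reflection through the origin. It therefore passes through some point $z$ and then through $-z$. Its length is at least
$$|x_1-z|+2|z|+|z+x_2|\ge|x_1|+|x_2|\ge2\rho .$$
Proposition 1 gives $M_*(V)=\min_ew_e=2\rho$. ∎

### 3.3 Tight plans eradicate

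*Proof of Proposition 4.*

**Regime (B).** To an individual at $y$ in generation $n$, assign a parent $x\in\eta_{n-1}$ with probability proportional to $p(y-x)$. By (H2), the children of $x$ have intensity at most $e^{r-a_n(y)}p(y-x)$.

Call an individual *regular* if, for each earlier generation $j$, its ancestor in that generation lies in $Z_j$. By induction and Jensen's inequality, the regular individuals of generation $n$ have mean density at most $N\bar u_n$.

Call a regular individual outside $Z_n$ an *escapee*. The expected total number of escapees is at most $NR^de^{-(1+\delta)\Lambda}$, which tends to $0$. If there is none, every individual of generation $n$ lies in $Z_n$, and so $\eta_{n_f}=0$.

**Regime (M).** Let $\rho=(d+1)\log R$. When an individual of generation $n$ is seen outside $Z_n$, add $\rho$ to $a_{n+1}$ on the ball of radius $\rho$ around it. Do this for at most $R^dN^{-\delta/2}$ individuals in all. By (H3), the cost is $O(R^dN^{-\delta/2}\rho^{d+1})=o(R^d)$.

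A treated individual has on average at most $e^r\big(e^{-\rho}+\int_{|z|>\rho}p\big)\le CR^{-d-1}$ children. So, with probability tending to $1$, no treated individual has a child.

The bound on the mean number of escapees still holds, and now reads $R^dN^{-\delta}$. So, with probability tending to $1$, there are at most $R^dN^{-\delta/2}$ escapees. On these two events, induction shows that every individual outside $Z_n$ is an escapee and is treated. Hence $\eta_{n_f+1}=0$.

**Regime (A).** Take $\delta$ so small that $e^\delta\int p_\delta<2$. Put
$$A=N^{\gamma/2},\qquad\Phi=Ne^{-(1+\delta)\Lambda}+N^{3\gamma/4},$$
so that $A\ll\Phi\ll\alpha N$. Tile $\mathbb R^d$ by cubes $Q$ of diameter $\delta$. By (3) and (H3), with probability tending to $1$ we have $\eta_n(Q)\le e^\delta\int_QU_n+A$ for all $Q$ and all $n\le n_f+R$. On this event,
$$p*\eta_n\le e^\delta p_\delta*U_n+CA.$$

We claim that $U_n\le N\mathbf 1_{Z_n}\bar u_n+\Phi$ on the same event. This holds for $n=0$. Assume it for $n-1$, and let $q=Np_\delta*(\mathbf 1_{Z_{n-1}}\bar u_{n-1})$. Then $p*\eta_{n-1}\le e^\delta q+2\Phi$. At a given point there are two cases.

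- If $2\Phi\le\delta q$, then $p*\eta_{n-1}\le e^{2\delta}q$. So $U_n\le N\bar u_n$, and the claim follows from tightness.
- Otherwise $p*\eta_{n-1}\le C\Phi$. Since $g(u)\le e^ru^2/\alpha$, we get $U_n\le C\Phi^2/(\alpha N)\le\Phi$.

For $n\ge n_f$, it follows that $p*\eta_n\le2\Phi$, and hence $U_{n+1}\le\frac12\,p*\eta_n$. So the expected population, restricted to the event that the bounds on the cubes have held so far, is at least halved at each generation. Extinction occurs within $C\log(NR^d)=o(R)$ further generations, with probability tending to $1$. ∎

### 3.4 The two plans are tight

*Proof of Proposition 5.*

**The carpet.** By (6), we can choose $\delta<\varepsilon$ with $\hat k_\delta e^{\lambda_*c}\le e^\mu$. Then
$$k_\delta*e^{-\lambda_*y_{n-1}}\le e^{\mu-\lambda_*y_n}.$$
By induction, $\bar u_n\le e^{-\lambda_*y_n}$ on $Z_n$, and $\bar u_n\le e^{\mu-\lambda_*y_n}$ outside $Z_n$. For fixed $x$, the sum of the latter bound over the generations with $y_n(x)>L$ is at most $Ce^{-\lambda_*L}=Ce^{-(1+\varepsilon)\Lambda}$. This gives tightness.

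**The instantaneous treatments.** On $RH_k$ we have $\bar u_{n_k}\le e^{-(1+\beta)\Lambda}$. Let $n_{k-1}<n\le n_k$ and $i=n-n_{k-1}\le hR/c_*+1$. Every other point of $RV\setminus Z_n$ is at distance at least $(1+\beta)hR$ from $RE_{k-1}$.

The set $\{|z|\ge(1+\beta)hR\}$ is covered by a bounded number of half-spaces $\{z\cdot e\ge(1+\beta/2)hR\}$. So, at such a point,
$$\bar u_n\le\int_{|z|\ge(1+\beta)hR}k_\delta^{*i}\le C\,\hat k_\delta^{\,i}\,e^{-\lambda_*(1+\beta/2)hR}\le Ce^{-R/C},$$
provided that $\delta<\beta$ is small enough, by (6). Since $\Lambda=o(R)$, the plan is tight. ∎

## 4 Lower bounds for arbitrary strategies

### 4.1 Intermediate results

Fix a strategy with effort $M$, and $\varepsilon\in(0,1/4)$. Let $\Lambda_0=\Lambda$ in regimes (A) and (M), and $\Lambda_0=\log N$ in regime (B). Put
$$c_\varepsilon=(1-\varepsilon)c_*,\qquad M_\varepsilon=\frac M{(1-\varepsilon)(1-3\varepsilon)},\qquad N_1=Ne^{-\varepsilon\Lambda_0},\qquad\ell=\big\lceil R^{1-\varepsilon}+\sqrt{R\Lambda_0}\,\big\rceil.$$
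By (H3),
$$\Lambda_0\ll\ell\ll R,\qquad\Lambda\ell/R=o(\Lambda_0).\tag{7}$$

It is convenient to add a past, with $a_n=0$ and $U_n=N\mathbf 1_{RV}$ for $n\le0$. We take independent unit Poisson processes $\Pi_n$ on $\mathbb R^d\times\mathbb R_+$, and realize $\eta_n$ as the projection of the points of $\Pi_n$ under the graph of $U_n$. For every $n\in\mathbb Z$, the intensity $U_n$ is at least the right-hand side of $(\mathcal P)$.

The first lemma provides the average of the control that the population feels.

**Lemma 2.** *There are $s>0$, a closed ball $B$ centred at $0$, and bounded probability densities $\pi_w$ on $B$, for $|w|\le c_\varepsilon$, with the following property. Let*
$$T_wf(x)=\int_Bp(w+y-x)f(y)\,dy.$$
*Every bounded $f>0$ with $\log f\in L^1(B)$ satisfies*
$$\int\pi_w\log T_wf\ \ge\ 4s-r+\int\pi_w\log f.$$
*The map $w\mapsto\pi_w$ is measurable and takes finitely many values.*

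Put $\omega_n(x)=1$ if $\eta_n(x+B)\ge N_1$, and $\omega_n(x)=0$ otherwise. This records where the population is established.

**Definition.** The *tube* $(n,\tau,y,w)$, with $|w|\le c_\varepsilon$, is the sequence of balls
$$B_k=X_k+B,\qquad X_k=y-(\tau-k)w,\qquad0\le k\le\tau.$$
We require all these balls to lie in $RV$. The *doses* of the tube are
$$d_k=\int\pi_w(z)\,a_{n+k}(X_k+z)\,dz,\qquad D=\sum_{k=1}^\tau d_k,\qquad D'=\sum_{k=\tau-2\ell+1}^\tau d_k .$$
For $2\ell\le\tau\le R$, the tube is *open* if $\omega_n(X_0)=1$, $D\le(1-3\varepsilon)\Lambda$ and $D'\le\varepsilon\Lambda_0/2$. Let $\mathcal E_{n,\tau}$ be the set of pairs $(y,w)$ for which the tube is open but $\omega_{n+\tau}(y)=0$.

The main estimate says that the population is established at the end of almost every open tube.

**Proposition 6.** *There are $b>0$ and events $\mathcal G_R$, of probability tending to $1$, on which the following holds with $n_R=\exp(N^b)$.*

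1. *$|\mathcal E_{n,\tau}|\le CR^d/\log R$ for all $|n|\le2n_R$ and $2\ell\le\tau\le R$.*
2. *$|\{y:\ y+B\subset RV,\ \omega_n(y)=0\}|\le1$ for $-2n_R\le n\le0$.*

We now rescale, and set $\chi^R(t,x)=\omega_{\lfloor Rt/c_\varepsilon\rfloor}(Rx)$.

**Proposition 7.** *Take a sequence $R\to\infty$, realizations in $\mathcal G_R$ that satisfy (1), and times $|t_R|\le c_\varepsilon n_R/R+O(1)$. Every weak-$*$ limit of $\chi^R(t_R+\cdot\,,\cdot)$ belongs to $\mathcal A_{M_\varepsilon}$.*

### 4.2 End of the proof of Theorem 1

*Assertion 2.* Suppose that $\mathbb P(n_{\rm ext}\le TR/c_*)$ does not tend to $0$. Then, for infinitely many $R$, some realization in $\mathcal G_R$ has $n_{\rm ext}\le TR/c_*$. By Propositions 6 and 7, a limit of $\chi^R$ belongs to $\mathcal A_{M_\varepsilon}$ and clears $V$ in time $T$. Letting $\varepsilon\to0$ and using Proposition 1, we get $T_V(M)\le T$.

*Assertion 3.* Choose $\varepsilon$ and $M'$ with $M_\varepsilon<M'<M_*(V)$. Let $T_0$ and $\delta$ be given by Proposition 2 for $M_\varepsilon$ and $M'$. Suppose that, for infinitely many $R$, some realization in $\mathcal G_R$ has $n_{\rm ext}\le n_R$.

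Let $I_j=(jT_0,(j+1)T_0)$, and let $I_J$ be the first of these windows that lies after the rescaled extinction time. Then $\chi^R=0$ on $I_J$. For large $R$, the function $\chi^R$ is within $\delta/2$ of the constant $1$ on $I_{-1}$.

For large $R$ and every $-1\le j<J$, there is $\chi^{(j)}\in\mathcal A_{M_\varepsilon}$ within $\delta/2$ of $\chi^R$ on both $I_j$ and $I_{j+1}$. Indeed, a sequence of exceptions $j_R$ would contradict Proposition 7 with $t_R=j_RT_0$.

Fix such an $R$. Consecutive terms of the finite sequence
$$1,\ \chi^{(-1)},\ \dots,\ \chi^{(J-1)},\ 0$$
are within $\delta$ of each other on $I_{-1},\dots,I_J$ respectively. We join them in these disjoint windows by Proposition 2. The result is an element of $\mathcal A_{M'}$ that, after a translation in time, clears $V$ in finite time. This contradicts $M'<M_*(V)$. ∎

### 4.3 Construction of the weights

*Proof of Lemma 2.*

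**Step 1. A large ball is supercritical.** Fix $|w|\le c_\varepsilon$. Choose $\xi$, a nonnegative multiple of $w$, such that the density $q(z)=p(z)e^{\xi\cdot z}/\hat p(|\xi|)$ has mean $w$. Put $\theta=\hat p(|\xi|)e^{-\xi\cdot w}$. Since $|w|<c_*$ and $r>0$, we have $e^r\theta>1$.

After conjugation by $e^{\xi\cdot x}$, the operator $T_w$ is $\theta$ times the transition operator of a centred random walk $S_k$, killed outside $B$. The steps of this walk have density $q(w+\cdot)$.

By the central limit theorem, for large $k$ we have $\mathbb P(S_k\cdot e\le-1)\ge2/5$ for every unit vector $e$. Given $k$, let the radius $\varrho$ of $B$ be so large that $\max_{j\le k}|S_j|\le\varrho^{1/4}$ with probability at least $14/15$. Let $|x|\le\varrho/2$. With probability at least $1/3$, the walk started at $x$ stays in $B$ for $k$ steps and satisfies
$$|x+S_k|^2\le|x|^2-2|x|+\sqrt\varrho\le\varrho^2/4 .$$
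Iterating, we find that the spectral radius $\rho$ of $T_w$ is at least $3^{-1/k}\theta$. For large $k$ we may therefore write $e^r\rho=e^{5s}$ with $s>0$.

**Step 2. Jensen's inequality.** The kernel of $T_w$ is continuous and positive. By the Krein–Rutman theorem, $T_w$ and its adjoint have continuous positive eigenfunctions $\varphi$ and $\varphi^*$ for the eigenvalue $\rho$. The Markov operator $Qf=T_w(\varphi f)/(\rho\varphi)$ has an invariant density $\pi$ proportional to $\varphi\varphi^*$. By Jensen's inequality,
$$\log T_wf\ge\log\rho+\log\varphi+Q\log(f/\varphi).$$
Integrating against $\pi$ gives the required inequality with $5s$ in place of $4s$.

**Step 3. Uniformity.** For $w'$ near $w$ we have $T_{w'}\ge e^{-s}T_w$, so the same $\pi$ works with $4s$. The inequality persists when $B$ is enlarged and $\pi$ is extended by zero. We conclude by covering $\{|w|\le c_\varepsilon\}$ with finitely many such neighbourhoods. ∎

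**Lemma 3.** *Given a tube and any controls, there are functions $f_k$ on $B_k$ with the following properties. They satisfy $C^{-1}\le f_k\le C$, and the $\log f_k$ have a fixed modulus of continuity. Moreover, if $\xi$ is a finite measure on $B_{k-1}$ and $m=\int f_{k-1}\,d\xi\ge C_1\alpha N$, then*
$$\int_{B_k}f_k\,e^{-a_{n+k}}\,N\,g\Big(\frac{p*\xi}N\Big)\ \ge\ e^{3s-d_k}\min\{m,N'\},\qquad N'=N/C_1.\tag{8}$$
*The constants $C$, $C_1$ and the modulus depend neither on the tube nor on the controls.*

*Proof.* Identify each $B_k$ with $B$. Put $f_\tau=1$, and define $f_{k-1}$ and $\rho_k>0$ backwards by
$$T_w(e^{-a_{n+k}}f_k)=\rho_kf_{k-1},\qquad\int\pi_w\log f_{k-1}=0 .$$
Lemma 2 gives $e^r\rho_k\ge e^{4s-d_k}$. The function $f_{k-1}$ is a positive mixture of the functions $p(w+y-\cdot)$, $y\in B$. So its logarithm inherits the modulus of continuity of $\log p$ on a fixed compact set. The normalization then gives the two-sided bounds.

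To prove (8), we use the monotonicity of $g$ to scale $\xi$ down, so that $C_1\alpha N\le m\le N'$. On $B_k$, the function $u=p*\xi/N$ then lies between $C_1\alpha/C$ and $C/C_1$. If $C_1$ is large, (H2) gives $g(u)\ge e^{r-s}u$ in this range. So the left-hand side of (8) is at least $e^{r-s}\rho_km$. ∎

### 4.4 Crossing a tube

The next lemma treats doses that leave many survivors. It applies to monitored strategies.

**Lemma 4.** *There is $b_0>0$ with the following property. Fix a tube with $\ell\le\tau\le R$. Outside an event whose probability, given the past up to generation $n$, is at most $\exp(-N^{b_0})$, the conditions*
$$\omega_n(X_0)=1,\qquad D\le(1-2\varepsilon)\Lambda_0,\qquad\sum_{k>\tau-\ell}d_k\le\varepsilon\Lambda_0/2$$
*imply $\omega_{n+\tau}(y)=1$.*

*Proof.* Let $A=N^{\gamma/2}$ in regime (A), and $A=N^{\varepsilon/2}$ otherwise. Divide $B$ into finitely many fixed cells, so small that the modulus of Lemma 3 allows an oscillation of at most $s/2$ on each. By (3) and (H3), outside an event of the stated probability,
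$$\eta_{n+k}(Q)\ge e^{-s/2}\int_QU_{n+k}-A\qquad\text{for all cells }Q\text{ of }B_k,\quad1\le k\le\tau.$$
This event does not involve the $f_k$, and the rest of the argument is deterministic. It therefore does not matter that the $f_k$ depend on future controls.

Let $m_k=\int f_k\,d\eta_{n+k}$ and $z_k=\min\{m_k,N'\}$. We claim that
$$z_k\ge e^{-d_k}\min\{e^sz_{k-1},N'\}.\tag{9}$$
We have $z_0\ge N_1/C$. If (9) holds for the earlier steps, then
$$e^{-d_k}z_{k-1}\ge z_0e^{-D}\ge C^{-1}Ne^{-(1-\varepsilon)\Lambda_0}\gg\alpha N+A .$$
So (8) applies, and it gives
$$m_k\ge e^{-s}\int f_kU_{n+k}-CA\ge e^{2s-d_k}z_{k-1}-CA\ge e^{s-d_k}z_{k-1}.$$
This proves (9).

We iterate (9) over the last $\ell$ steps. Since $\ell\gg\Lambda_0$,
$$z_\tau\ge e^{-\varepsilon\Lambda_0/2}\min\{e^{s\ell}z_{\tau-\ell},N'\}=e^{-\varepsilon\Lambda_0/2}N'\gg N_1.$$
Since $f_\tau=1$, this gives $\omega_{n+\tau}(y)=1$. ∎

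In regime (B) the dose may exceed $\log N$. A given tube is then rarely crossed, but many tubes are available. We define the *confined population* of a tube as follows. Let $\xi_0=\eta_n|_{B_0}$, and let $\xi_k$ be the projection of the points of $\Pi_{n+k}$ under the graph of
$$\mathbf 1_{B_k}\,e^{-a_{n+k}}\,N\,g(p*\xi_{k-1}/N).$$
By monotonicity, $\xi_k\le\eta_{n+k}$. In regime (B), whether a tube is open is known at generation $n$.

**Lemma 5.** *In regime (B), assume $R^d\ge N^\varepsilon$, and consider an open tube. Given the past up to generation $n$, the probability that $\xi_k(B_k)\ge N_1$ for some $k\in[\tau-2\ell,\tau-\ell]$ is at least $C^{-1}\min\{1,N_1e^{-D}\}$.*

*Proof.* Here $N_1=N^{1-\varepsilon}$, and the $f_k$ are deterministic. Let $m_k=\int f_k\,d\xi_k$ and $\phi_K(m)=1-e^{-m/K}$. Fix $K_*\ge1$ such that $1-e^{-f_k/K}\ge e^{-s}f_k/K$ for all $K\ge K_*$.

The exponential formula for Poisson processes and (8) give, for $K\ge K_*$,
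$$\mathbb E\big[e^{-m_k/K}\mid\text{past}\big]\le\exp\big(-e^{s-d_k}\min\{m_{k-1},N'\}/K\big).$$
We use the inequality $1-e^{-tx}\ge\min\{1,t\}(1-e^{-x})$. For $K_{k-1},K_k\in[K_*,N^{1-\varepsilon/2}]$, it yields
$$\mathbb E\big[\phi_{K_k}(m_k)\mid\text{past}\big]\ge\big(1-e^{-N^{\varepsilon/2}/C_1}\big)\min\Big\{1,\ e^{s-d_k}\frac{K_{k-1}}{K_k}\Big\}\,\phi_{K_{k-1}}(m_{k-1}).\tag{10}$$
By (H3), the product of the first factors over $R$ steps is at least $1/2$.

Let $J=\lceil2s^{-1}\log N\rceil$. Among the steps $\tau-2\ell<k\le\tau-\ell$, at most $C\log N$ have $d_k>s/2$. Since $R^d\ge N^\varepsilon$, we have $\ell\gg(\log N)^2$. So this range contains $J$ consecutive steps $j+1,\dots,j+J$ with $d_k\le s/2$.

**Step 1. Survival until step $j$.** Apply (10) with
$$K_k=\max\{K_*,\ N_1e^{-(d_1+\dots+d_k)}\}.$$
The minimum in (10) is at least $e^{-d_k}K_{k-1}/K_k$, and these factors telescope. Since $m_0\ge N_1/C$,
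$$\mathbb P(\xi_j\ne0)\ge\mathbb E\,\phi_{K_j}(m_j)\ge C^{-1}\min\{1,N_1e^{-D}\}.$$

**Step 2. Regrowth.** Condition on the past up to step $j$, with $\xi_j\neq0$. Then $m_j\ge1/C$. Apply (10) again, now with
$$K_{j+i}=\min\{K_*e^{si/2},\ N^{1-\varepsilon/2}\},\qquad0\le i\le J.$$
The minimum in (10) equals $1$, so $\phi_{N^{1-\varepsilon/2}}(m_{j+J})$ has conditional mean at least $1/C$. This variable is at most $1$, and it is $O(N^{-\varepsilon/2})$ when $\xi_{j+J}(B_{j+J})<N_1$. Hence $\xi_{j+J}(B_{j+J})\ge N_1$ with conditional probability bounded below. ∎

*Proof of Proposition 6.* Fix $n$ and $\tau$. We show that the first bound fails with probability at most $\exp(-N^{b_1})$, for some fixed $b_1>0$. By (H3), powers of $R$ can be absorbed by decreasing $b_1$.

**Case 1: regimes (A) and (M), or regime (B) with $R^d<N^\varepsilon$.** Here $\Lambda\le(1+\varepsilon)\Lambda_0$, so an open tube has $D\le(1-2\varepsilon)\Lambda_0$. By Lemma 4 and Fubini's theorem,
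$$\mathbb E|\mathcal E_{n,\tau}|\le CR^d\exp(-N^{b_0}).$$
We conclude by Markov's inequality.

**Case 2: regime (B) with $R^d\ge N^\varepsilon$.** Condition on the past up to generation $n$. Let $W(y)$ be the set of velocities of the open tubes that end at $y$. The points $y$ with $|W(y)|<1/\log R$ contribute at most $CR^d/\log R$ to $|\mathcal E_{n,\tau}|$.

For any other $y$, choose a maximal subset of $W(y)$ whose points are more than $\operatorname{diam}(B)/\ell$ apart. Its cardinality lies between $\ell^d/(C\log R)$ and $C\ell^d$. The corresponding tubes are disjoint at each step $k\le\tau-\ell$. So their confined populations are independent up to that step.

The expected number of these tubes for which the event of Lemma 5 occurs is at least
$$\frac{R^{d(1-\varepsilon)}}{C\log R}\min\big\{1,\ N^{1-\varepsilon}(NR^d)^{-(1-3\varepsilon)}\big\}=\frac{\min\{R^{d(1-\varepsilon)},(NR^d)^{2\varepsilon}\}}{C\log R}\ge N^{\varepsilon/2}.$$
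Hence the event occurs for at least one tube, except with probability $\exp(-N^{\varepsilon/2})$.

The remaining part of that tube has length between $\ell$ and $2\ell$, and total dose at most $\varepsilon\Lambda_0/2$. We apply Lemma 4 to it, with a union bound over the tubes and the starting steps. Thus $\omega_{n+\tau}(y)=1$, except with probability
$$\exp(-N^{\varepsilon/2})+CR^{d+1}\exp(-N^{b_0}).$$
We integrate over $y$ and use Markov's inequality.

Finally, for $n\le0$ and $y+B\subset RV$, the bound (3) gives $\mathbb P(\omega_n(y)=0)\le2e^{-N/C}$. This yields the second assertion for a fixed $n$ in the same way. A union bound over $n$ and $\tau$ ends the proof, with $b=\min\{b_1,1\}/2$. ∎

### 4.5 Passage to the limit

*Proof of Proposition 7.* All the bounds used below are uniform in time, so we write the proof for $t_R=0$. Let $\chi$ be the limit, and define
$$\nu^R=\frac1{(1-3\varepsilon)\Lambda}\sum_n\delta_{c_\varepsilon n/R}(dt)\,a_n(Rx)\,dx .$$
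By (1), $\nu^R(I\times V)\le M_\varepsilon|I|+o(1)$. Along a subsequence, $\nu^R$ converges weakly to a measure $\nu$ with $\nu(I\times V)\le M_\varepsilon|I|$.

**Step 1. An inequality along segments.** Let $\zeta(t,x,h,v)\ge0$ be continuous, with compact support in the open set where $0<h<c_\varepsilon$, $|v|<1$ and $[x-hv,x]\subset V$. To each point of its support we associate the tube given by
$$n=\lfloor R(t-h)/c_\varepsilon\rfloor,\qquad n+\tau=\lfloor Rt/c_\varepsilon\rfloor,\qquad y=Rx,\qquad w=Rhv/\tau .$$
For large $R$ this tube lies in $RV$, with $2\ell\le\tau\le R$ and $|w|\le c_\varepsilon$. Unless $(y,w)\in\mathcal E_{n,\tau}$, we have
$$\chi^R(t-h,x-hv)\big(1-\chi^R(t,x)\big)\le\frac D{(1-3\varepsilon)\Lambda}+\frac{2D'}{\varepsilon\Lambda_0}.\tag{11}$$
Indeed, if the left-hand side equals $1$, then the tube is not open, and one of the two fractions exceeds $1$. On $\mathcal G_R$, the exceptional points $(t,x,h,v)$ have measure $O(1/\log R)$.

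**Step 2. The limit of each term.** We integrate (11) against $\zeta$.

On the left, the map $(t,x,h,v)\mapsto(t,x,t-h,x-hv)$ is a diffeomorphism. In the new variables the two factors depend on separate variables. So their product converges weakly to the product of their limits.

In $D'$, each generation is counted for a set of times $t$ of measure $O(\ell/R)$. The total cost over $O(R)$ generations is $O(\Lambda R^d)$. Integrating first in $x$ and using (7), we get
$$\int\zeta D'\le C\Lambda\ell/R=o(\Lambda_0).$$

In the term $d_k$ of $D$, put $t'=c_\varepsilon(n+k)/R$ and change variables to $x'=(X_k+z)/R$. Then $x'=x-(t-t')v+O(1/R)$. The density $\pi_w$ has mass $1$ and does not depend on $x$. With $\sigma=t-t'$, we obtain
$$\int\frac{\zeta D}{(1-3\varepsilon)\Lambda}=\int dh\,dv\int_0^hd\sigma\int\zeta(t'+\sigma,x'+\sigma v,h,v)\,d\nu^R(t',x')+o(1).$$

We pass to the limit with $\zeta=\psi(t,x)\zeta_1(h,v)$, where $0\le\psi\in C_c^\infty(\mathbb R\times V)$. Both sides of the inequality below are continuous in $(h,v)$, and $\zeta_1$ is arbitrary. So, for all small $h>0$ and all $|v|<1$,
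$$\iint\psi\,\chi(t-h,x-hv)\big(1-\chi(t,x)\big)\,dt\,dx\le\int_0^h\!\!\int\psi(t+\sigma,x+\sigma v)\,d\nu\,d\sigma .\tag{12}$$

**Step 3. Conclusion.** Letting $h\to0$ in (12) gives $\iint\psi\,\chi(1-\chi)=0$. So $\chi$ takes only the values $0$ and $1$.

Next, the left-hand side of (12) is at least $\iint\psi\,[\chi(t-h,x-hv)-\chi(t,x)]$. Dividing by $h$ and letting $h\to0$, we find
$$\iint\chi\,(\partial_t\psi+v\cdot\nabla\psi)\le\int\psi\,d\nu .$$
This is (2) for $|v|<1$, and by continuity for $|v|\le1$. ∎

## 5 An explicit illustration

Take $p(z)=(4\pi)^{-d/2}e^{-|z|^2/4}$. One generation of $(\mathcal P)$ then consists of diffusion for a unit time, followed by growth and killing, as in the equation of [1]. Here $\lambda_*=\sqrt r$ and $c_*=2\sqrt r$. The carpet of speed $c$ has
$$\mu\approx2r+c\sqrt r,\qquad L\approx\Lambda/\sqrt r .$$
A slow carpet thus kills at twice the intrinsic growth rate. To go faster, one raises the killing rate and keeps the same width.

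On a disc of radius $R$, the critical effort per generation is asymptotic to $4\sqrt r\,R\Lambda$. If $N=R$ and there is no Allee effect, it is $4\sqrt r\,R\log R$ with monitoring, and three times as much without.

## 6 Conclusions and perspectives

For a dense population on a large island, the critical effort and the minimal duration of eradication are given by the moving set problem. The biology enters only through the invasion speed and the factor $\Lambda$. On intervals and on centrally symmetric convex planar islands, no strategy has a lower threshold than the uniform rolling carpet.

Three questions remain open here.

- On a general island, our strategy stores its budget for $o(R)$ generations. The carpet itself needs no storage, and we expect that storage can always be avoided.
- Our limit requires $N\to\infty$. For blind strategies at fixed $N$, one may expect a similar law, with the speed of the stochastic invasion in place of $c_*$.
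- The release of sterile males is not covered. Its effect depends on the ratio of sterile to wild males, so its cost should be governed by the densely populated part of the front.
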